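\documentclass[3p,numbers]{elsarticle}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Question}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sst}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lift}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rord}{\mathscr{R}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Min}{Min}

\begin{document}
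\begin{frontmatter}
\title{Prescribing the space of right orders on a finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of right orders on a finitely generated group is subject to no local restriction. Given any nonempty metrisable Stone space $K$, we construct a four-generated perfect group with two elements such that the right orders making both positive form a copy of $K$. We also determine the whole space of right orders on this group. It follows that every countable ordinal is the Cantor--Bendixson rank of a space of right orders, and that a pseudo-indecomposable metrisable Stone space is the space of right orders on a non-trivial group if, and only if, it is homeomorphic to the sum of two copies of itself. The same statements hold for minimal spectra of lattice-groups freely generated by groups.
\end{abstract}
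\end{frontmatter}

\section{Introduction}\label{s:intro}

Call a total order on a group $G$ a \emph{right order} if all right translations of $G$ preserve it. Sikora~\cite{Sikora} observed that the right orders on $G$ form a Stone space $\Rord(G)$, metrisable when $G$ is countable. This space matters in two subjects. In dynamics, it is a basic tool for studying actions of $G$ on the line; see the monographs~\cite{CR,DNR} and the survey~\cite[Section 2]{NavasICM}. In algebra, Colacito and Marra~\cite{CM}, extending work of McCleary~\cite{McCleary}, identified it with the minimal spectrum of the lattice-ordered group $F(G)$ freely generated by a right-orderable group $G$. Its dual Boolean algebra is that of the principal polars of $F(G)$.

From either side, the first question is which spaces occur. Tararin classified the groups with finitely many right orders (see~\cite{DNR}), and Linnell~\cite{Linnell} proved that $\Rord(G)$ is never countably infinite. The space is a Cantor set for $\Z^n$ with $n\geq2$~\cite{Sikora}, for countable non-Abelian free groups~\cite{McCleary,Navas}, for free products of non-trivial countable right-orderable groups~\cite{Rivas}, and for countable virtually solvable groups whenever it is infinite~\cite{RT}. Isolated points occur for braid groups~\cite{DD}, for certain amalgams~\cite{Ito}, and for certain central extensions of free groups~\cite{MR}. Little seems to be known beyond the presence or absence of isolated points. For instance, we are not aware of an earlier example in which $\Rord(G)$ has been shown to have Cantor--Bendixson rank greater than one.

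In this paper we solve the local form of the problem: \emph{every} metrisable Stone space is a clopen subset of $\Rord(G)$ for some finitely generated group $G$. In particular, Linnell's theorem has no local counterpart. We solve the global form for \emph{pseudo-indecomposable} spaces, those homeomorphic to one of the two parts whenever they are split into two clopen sets. Such a space $X$ occurs precisely when $X\cong X\sqcup X$. We leave the global problem for the remaining spaces open.

The closest result of this kind known to us is due to Brum, Matte Bon, Rivas, and Triestino~\cite{BMRT}, who realise suspensions of subshifts as moduli spaces of actions on the line. Right orders demand more than control of actions, because the right orders on every point stabiliser contribute to $\Rord(G)$ as well. We therefore need a group that is rigid and also has very small stabilisers. Ours is generated by two copies of the central extension of the $(2,3,7)$ triangle group, familiar in the theory of right orders from~\cite{Bergman}. The two copies share a subgroup large enough to lock them together, and are otherwise in general position, except along one prescribed closed set.

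Several ingredients come from earlier work. The rigidity of a single copy rests on a theorem of Matsumoto~\cite{Matsumoto}, and the use of triangle groups to force dynamical behaviour goes back to Calegari~\cite{Calegari}. Our clopen sets are obtained by reversing the sign of an element at a fixed point where it does not change sign; this is how the Dubrovina--Dubrovin order on $B_3$ is obtained from Dehornoy's (cf.\ \cite{DD,Navas}). Lemma~\ref{l:extend} is a variant of known constructions of malnormal quasiconvex subgroups, such as~\cite{Kapovich}. Lemma~\ref{l:spread} adapts the diagram method of Holland and McCleary~\cite{HM}.

Section~\ref{s:main} defines the groups and states our main result, Theorem~\ref{t:main}, with Corollaries~\ref{c:class} and~\ref{c:rank}. In Section~\ref{s:rigid} we show that a large common subgroup forces every right order, up to reversal, to come from a point of the circle. Section~\ref{s:schottky} provides the means to build that subgroup one generator at a time, and Section~\ref{s:pert} the means to achieve general position along the way. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:homeo}. The final Section~\ref{s:min} derives the corollaries and translates them into the language of lattice-groups.

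\section{Main construction and result}\label{s:main}

We write $\e$ for the identity element of a group. A \emph{cone} of $G$ is a subsemigroup $P$ such that $G$ is the disjoint union of $P$, $\{\e\}$, and $P^{-1}$. It determines a right order, in which $x<y$ means $yx^{-1}\in P$, and a left order, in which $x<y$ means $x^{-1}y\in P$. We regard $\Rord(G)$ as the closed subspace of $2^G$ consisting of the cones. The group $G$ acts on it by conjugation.

\begin{definition}[Shuffle]\label{d:shuffle}
Let $K$ be a nonempty metrisable Stone space. A metrisable Stone space $X$ is a \emph{shuffle} of $K$ if it has a subset $C$, homeomorphic to the Cantor set, such that the following hold.
\begin{enumerate}
\item[(S1)] Each clopen subset of $X$ that misses $C$ is homeomorphic to a clopen subset of a finite sum of copies of $K$.
\item[(S2)] Each open subset of $X$ that meets $C$ contains a copy of $K$ that is clopen in $X$ and misses $C$.
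\end{enumerate}
\end{definition}

One obtains a shuffle $K^*$ by placing a copy of $K$ inside each gap of the middle-thirds Cantor set. Every shuffle of $K$ is homeomorphic to $K^*$ (Lemma~\ref{l:unique}).

Let $\Sph\coloneqq\R/\Z$. Homeomorphisms of $\Sph$ always preserve orientation, are composed from right to left, and carry the uniform topology. Let $\Lift$ be the group of their lifts to $\R$, and let $z\in\Lift$ be the central element $x\mapsto x+1$. Subgroups of $\Lift$ act on both $\R$ and $\Sph$. Let $p\in\Sph$, and let $x\in\R$ be a lift of $p$. We say that $g\in\Lift$ is \emph{positive at $p$} if $g(x)>x$. For $G\leq\Lift$ containing $z$, we set $G_p\coloneqq\{\,g\in G\mid g(x)=x\,\}$. Neither notion depends on $x$, and $G_p$ projects isomorphically onto the stabiliser of $p$ in $G/\langle z\rangle$.

Identify $\Sph$ with the boundary of the hyperbolic plane, and let $\Delta\leq\mathrm{PSL}_2(\R)$ be the $(2,3,7)$ triangle group. Write $\gamma^+$ and $\gamma^-$ for the attracting and repelling fixed points of a hyperbolic element $\gamma$. Like every cocompact Fuchsian group~\cite{Beardon}, $\Delta$ has these two properties.
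\begin{enumerate}
\item[(F1)] The stabiliser of a point of $\Sph$ is trivial, or generated by a hyperbolic element.
\item[(F2)] The pairs $(\gamma^+,\gamma^-)$ are dense in $\Sph\times\Sph$.
\end{enumerate}
By~\cite{Milnor}, the preimage of $\Delta$ in $\Lift$ is
\[
\Gamma=\langle\, a,b,c\mid a^2=b^3=c^7=abc\,\rangle,\qquad\text{with } abc=z.
\]
It is perfect, and generated by $a$ and $b$. We also write $a$ for the corresponding involution in $\Delta$.

\begin{definition}[The groups $G_t$]
Let $t$ be a homeomorphism of $\Sph$, and let $\tilde t$ be any lift of $t$. We set
\[
\Delta_t\coloneqq t^{-1}\Delta t,\qquad \Gamma_t\coloneqq\tilde t^{-1}\Gamma\tilde t,\qquad G_t\coloneqq\langle\Gamma,\Gamma_t\rangle\leq\Lift,\qquad h_t\coloneqq a^{-1}\tilde t^{-1}a\tilde t\in G_t.
\]
\end{definition}

Thus $G_t$ is a perfect group generated by four roots of $z$.

\begin{theorem}\label{t:main}
For any nonempty metrisable Stone space $K$, there is a homeomorphism $t$ of $\Sph$ such that $\Rord(G_t)$ is homeomorphic to $K^*$. Moreover, there are $f,g\in G_t$ such that the clopen set $\{\,P\in\Rord(G_t)\mid f,g\in P\,\}$ is homeomorphic to $K$.
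\end{theorem}

\begin{corollary}\label{c:class}
For any nonempty pseudo-indecomposable metrisable Stone space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to the space of right orders on a non-trivial group.
\item $X$ is homeomorphic to $X\sqcup X$.
\item $X$ is homeomorphic to the space of right orders on a non-trivial four-generated perfect group.
\end{enumerate}
\end{corollary}

The \emph{Cantor--Bendixson rank} of a space is the least ordinal at which its sequence of derived sets becomes constant.

\begin{corollary}\label{c:rank}
The spaces of right orders on four-generated groups realise all countable Cantor--Bendixson ranks, and fall into exactly $2^{\aleph_0}$ homeomorphism classes.
\end{corollary}

\section{Rigidity}\label{s:rigid}

A \emph{monotone map} of $\Sph$ is one that lifts to a continuous non-decreasing map of $\R$ commuting with $z$. Let $A$ be a group of homeomorphisms of $\Sph$, and let $\rho$ be a second action of $A$ on $\Sph$. A monotone map $\psi$ is \emph{$A$-equivariant} if $\psi\rho(x)=x\psi$ for all $x\in A$. We use Matsumoto's theorem in the following form.

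\begin{proposition}\label{p:matsumoto}
Let $\Sigma$ be a torsion-free cocompact Fuchsian group. Any action of $\Sigma$ on $\Sph$ with the same Euler number as the standard action admits a $\Sigma$-equivariant monotone map.
\end{proposition}

\begin{proof}
The two actions are semi-conjugate by~\cite{Matsumoto}. The semi-conjugacy to the standard action is continuous because that action is minimal.
\end{proof}

Call $A\leq\Delta$ \emph{ample} if the attracting points of its hyperbolic elements are dense in $\Sph$.

\begin{lemma}\label{l:ample}
For any action of an ample group $A$ on $\Sph$, there is at most one $A$-equivariant monotone map.
\end{lemma}

\begin{proof}
Let $\psi,\psi'\colon\R\to\R$ be lifts of two such maps. The set $Y\coloneqq\{\,(\psi(x),\psi'(x))\mid x\in\R\,\}$ is a chain in the product order, and is invariant under translation by $(1,1)$. Its image in $\Sph\times\Sph$ is compact and invariant under the diagonal action of $A$. Fix a point $(u,v)$ of the image. Then the image contains $(\gamma^+,\gamma^+)$ for each hyperbolic $\gamma\in A$ with $\gamma^-\notin\{u,v\}$. By (F1) this excludes at most two values of $\gamma^+$, so the image contains the diagonal.

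Hence for each $q\in\R$ there is an integer $k(q)$ with $(q,q+k(q))\in Y$. If $q<q'<q+1$, then
\[
q+k(q)\leq q'+k(q')\leq q+1+k(q),
\]
whence $k(q)=k(q')$. So $Y$ contains a line $\{\,(q,q+k)\mid q\in\R\,\}$ with $k\in\Z$. That line is a maximal chain. Therefore it equals $Y$, and $\psi'=\psi+k$.
\end{proof}

A cone of $G_t$ \emph{lies over} $p\in\Sph$ if it contains every element of $G_t$ that is positive at $p$. The cones over $p$ are exactly the sets
\begin{equation}\label{eq:fibre}
\{\,g\in G_t\mid g\text{ is positive at }p\,\}\cup Q,\qquad\text{for }Q\in\Rord((G_t)_p).
\end{equation}
Write $\Rord^+(G_t)$ for the clopen set of cones containing $z$.

\begin{theorem}\label{t:rigid}
If $\Delta\cap\Delta_t$ is ample, then each $P\in\Rord^+(G_t)$ lies over exactly one point $\pi(P)$, and the map $\pi\colon\Rord^+(G_t)\to\Sph$ is continuous.
\end{theorem}

\begin{proof}
Give $G_t$ the left order determined by $P$. Since $z$ is central, the elements lying between two powers of $z$ form a subgroup. This subgroup contains all roots of $z$, so it is $G_t$. The usual dynamical realisation (see the proof of~\cite[Theorem 6.8]{Ghys}) gives an order embedding $\iota\colon G_t\to\R$, unbounded in both directions, and an action $\rho$ by increasing homeomorphisms with $\rho(g)\iota(g')=\iota(gg')$. The powers of $z$ being cofinal and coinitial, $\rho(z)$ moves every point to the right. After a change of coordinate, $\rho(z)=z$. Then $\rho$ induces an action of $G_t/\langle z\rangle$ on $\Sph$, which we also denote by $\rho$.

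Let $\Sigma$ be a torsion-free normal subgroup of finite index in $\Delta$. Evaluating the surface relator of $\Sigma$ on lifts of the generators to $\Gamma$ gives a power of $z$, whose exponent is the Euler number. This relation is preserved by $\rho$. Thus Proposition~\ref{p:matsumoto} provides a $\Sigma$-equivariant monotone map $\psi$. For $\gamma\in\Delta$, the map $\gamma^{-1}\psi\rho(\gamma)$ is $\Sigma$-equivariant too. As $\Sigma$ is ample, Lemma~\ref{l:ample} shows that $\psi$ is $\Delta$-equivariant.

The same argument, conjugated by $t$, provides a $\Delta_t$-equivariant monotone map. It equals $\psi$, by Lemma~\ref{l:ample} applied to $\Delta\cap\Delta_t$. So a lift $\tilde\psi$ satisfies $\tilde\psi\rho(g)=z^{\chi(g)}g\tilde\psi$ for some homomorphism $\chi\colon G_t\to\Z$, and $\chi=0$ because $G_t$ is perfect. Set $x\coloneqq\tilde\psi(\iota(\e))$. If $g\notin P$, then $g(x)=\tilde\psi(\iota(g))\leq x$. Hence $P$ lies over the image of $x$.

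Given distinct $p,q\in\Sph$, by (F2) some $\gamma\in\Gamma$ is positive at $p$ while $\gamma^{-1}$ is positive at $q$. This proves uniqueness. Finally, the relation `$P$ lies over $p$' is closed, so $\pi$ is continuous by compactness.
\end{proof}

\section{Schottky subgroups}\label{s:schottky}

A subgroup $A=\langle g_1,\dots,g_n\rangle$ of $\Delta$, with $n\geq0$, is \emph{Schottky} if there are $2n$ pairwise disjoint closed arcs $D_i^\pm$ with $g_i(\Sph\setminus\Int D_i^-)=D_i^+$. The complement $O$ of these arcs is its \emph{region}. We recall some classical facts; see, e.g.,~\cite[Chapter II]{Dalbo}.

The group $A$ is free on the $g_i$. Its limit set $\Lambda(A)$ is compact and nowhere dense, and $A$ acts cocompactly on the convex hull of $\Lambda(A)$. (Both sets are empty if $n=0$.) The action on $\Sph\setminus\Lambda(A)$ is free and properly discontinuous, and the translates of $\overline O$ tile this set. The translates of a compact subset of $\Sph\setminus\Lambda(A)$ accumulate only on $\Lambda(A)$, and their diameters tend to zero. Finally, suppose a homeomorphism of $\Sph$ carries the arcs of one Schottky group to the corresponding arcs of another. Then its restriction to $\overline O$ extends equivariantly to a homeomorphism of $\Sph$ conjugating generators to corresponding generators.

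\begin{definition}[Separated subgroups]
A Schottky group $A$ is \emph{separated} if $\gamma\Lambda(A)\cap\Lambda(A)=\emptyset$ for all $\gamma\in\Delta\setminus A$.
\end{definition}

\begin{lemma}\label{l:extend}
Let $A$ be separated, and let $U,V$ be disjoint closed arcs in its region. There is $g\in\Delta$ such that $g(\Sph\setminus\Int V)\sst\Int U$ and the Schottky group $\langle A,g\rangle$ is separated.
\end{lemma}

\begin{proof}
Set $\Lambda\coloneqq\Lambda(A)$. The $\Delta$-translates of the hull of $\Lambda$ form a locally finite family, and so do the translates of the axis of any hyperbolic element. Thus the geodesics with both ends in one translate of $\Lambda$ form a closed nowhere dense set of geodesics, as do the translates of an axis. By (F2) we can choose hyperbolic $c_1,c_2,c_3\in\Delta$, with $c_1^+\in\Int U$ and $c_3^-\in\Int V$, whose axes are pairwise inequivalent under $\Delta$ and do not have both ends in one translate of $\Lambda$. Then no $c_i^\pm$ lies in a translate $\gamma\Lambda$. Otherwise $c_i\in\gamma A\gamma^{-1}$ by separation, and both ends would lie in $\gamma\Lambda$.

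Let $\mathcal Q$ consist of all translates of the hull and of the three axes. Distinct members of $\mathcal Q$ have no common point at infinity. Since $\mathcal Q$ is locally finite and $\Delta$ is cocompact, we obtain:
\begin{enumerate}
\item[$(*)$] For each $r$, the intersections of the $r$-neighbourhoods of two distinct members of $\mathcal Q$ have uniformly bounded diameter.
\end{enumerate}

Set $g\coloneqq c_1^Nc_2^Nc_3^N$. For large $N$ we have $g(\Sph\setminus\Int V)\sst\Int U$, so that $H\coloneqq\langle A,g\rangle=A*\langle g\rangle$ is Schottky. In the rest of this proof, `bounded' and `uniform' mean independently of $N$.

Fix a point $o$ of the hyperbolic plane. Consider a finite or infinite reduced expression $x_0g^{\pm1}x_1g^{\pm1}\cdots$ with $x_j\in A$. Expand each letter $g^{\pm1}$ into its three syllables, and join the images of $o$ under successive prefixes by geodesic segments. A segment coming from $c_i^{\pm N}$ is called \emph{long, of type $i$}. Each non-degenerate segment lies at bounded distance from a member of $\mathcal Q$, its \emph{carrier}: the translate by the preceding prefix of the axis of $c_i$, or of the hull. Of two adjacent segments at least one is long, and successive long segments have distinct carriers.

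\begin{claim}
For large $N$, these paths are uniform quasi-geodesics.
\end{claim}

\begin{proof}
Up to translation and reversal, a subpath from one long segment to the next has vertices
\[
c_i^{-N}o,\ o,\ c_{i+1}^No\qquad\text{or}\qquad yo,\ o,\ xo,\ xy'o,
\]
where $y,y'\in\{c_1^N,c_3^{-N}\}$, $x\in A$, and $(x,y')\neq(\e,y)$. Subpaths of the first kind are uniform quasi-geodesics because $c_i^-\neq c_{i+1}^+$. For the second kind, the Gromov products at $o$ and $xo$ are bounded, because $c_1^+,c_3^-\notin\Lambda$. This settles all but finitely many $x$. For each remaining $x$, the points $yo$ and $xy'o$ have distinct limits as $N\to\infty$, because $c_1^+$ and $c_3^-$ lie in distinct free $A$-orbits. The lengths of long segments tend to infinity with $N$. So the claim follows from the local-to-global principle for quasi-geodesics~\cite[Chapitre 3]{CDP}.
\end{proof}

A point of $\Lambda(H)$ either is the end of the path of an infinite expression, or lies in $H\Lambda$. In the latter case it is the end of a path of the same kind whose last segment is a ray, carried by a translate of the hull.

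Suppose $\xi=\gamma\xi'$, with $\xi,\xi'\in\Lambda(H)$ and $\gamma\in\Delta$. We must show $\gamma\in H$. If both points lie in $H\Lambda$, this follows from the separation of $A$. So we may assume that $\xi$ has an infinite expression. Let $T$ and $T'$ be the paths to $\xi$ and $\xi'$. By stability of quasi-geodesics, $T$ and $\gamma T'$ eventually travel at bounded distance from each other.

Take a long segment $\sigma$ far along $T$. The part of $\gamma T'$ alongside $\sigma$ either contains a whole long segment, or meets at most three segments. So $\sigma$ runs alongside a single segment $\sigma'$ of $\gamma T'$ for a distance that tends to infinity with $N$. For large $N$, by $(*)$, the two have the same carrier. Thus $\sigma'$ is long, of the same type as $\sigma$, and runs in the same direction. Neither can extend beyond the other by more than a bounded amount. Indeed, the excess would run alongside the segments of the other path up to its next (or previous) long one, and these have different carriers, so $(*)$ applies again.

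Apply this to the three segments of one letter $g^{\pm1}$ far along $T$. Their partners are separated by bounded gaps, so for large $N$ they are successive long segments of $\gamma T'$. The middle one has type $2$, and the types occur in the same order. Hence the partners form a letter $g^{\pm1}$ of the same sign. We obtain $h,h'\in H$ such that $hc_1^N$ and $\gamma h'c_1^N$ agree on the oriented axis of $c_1$, and also on that of $c_2$. They then agree at four points of $\Sph$, so they are equal, and $\gamma=h(h')^{-1}\in H$.
\end{proof}

\section{Perturbations}\label{s:pert}

For $A\leq\Delta$, a set $Z\sst\Sph$ is \emph{$A$-wandering} if $xZ\cap Z=\emptyset$ for all $x\in A\setminus\{\e\}$.

\begin{lemma}\label{l:general}
Let $W\sst\Sph$ be a finite union of disjoint closed arcs, let $Z\sst\Int W$ be compact and totally disconnected, and let $M\sst\Sph$ be meagre. There are homeomorphisms $u$ supported in $W$, arbitrarily close to the identity, such that $uZ$ is $\Delta$-wandering and misses $M$.
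\end{lemma}

\begin{proof}
Fix $\gamma\in\Delta\setminus\{\e\}$ and a closed nowhere dense set $Y$. By Baire's theorem, it suffices to show that the open condition `$uZ$ misses $Y\cup\gamma uZ$' is dense among the homeomorphisms supported in $W$. Given $u$, cover $uZ$ by finitely many disjoint short open arcs in $W$. Since $\gamma$ has at most two fixed points, we can choose one point in each arc so that the resulting set $F$ misses $Y\cup\gamma F$. Now compose $u$ with a homeomorphism, supported in those arcs, that pushes $uZ$ into a small enough neighbourhood of $F$.
\end{proof}

Fix a closed arc $I_0$ disjoint from $aI_0$, and a closed arc $I\sst\Int I_0$. Embed the given space $K$ in $\Int I$. There are only countably many Schottky subgroups of $\Delta$. So by Lemma~\ref{l:general} we may assume from now on that \emph{$K$ is $\Delta$-wandering and misses the limit set of every Schottky subgroup}. In particular, $K$ misses the fixed points of all hyperbolic elements. Set $L\coloneqq K\cup aK$.

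\begin{definition}[Admissible pairs]
A pair $(t,A)$ is \emph{admissible} if $t$ is a homeomorphism of $\Sph$ and the following hold.
\begin{enumerate}
\item Both $A$ and $B\coloneqq tAt^{-1}$ are separated Schottky subgroups of $\Delta$.
\item The map $t$ fixes $L$ pointwise.
\item The element $h_t$ is positive at every point of $I\setminus K$.
\end{enumerate}
We then write $\T(t,A)$ for the set of those $s$ such that $(s,A)$ is admissible and $sxs^{-1}=txt^{-1}$ for all $x\in A$. We also set $\Phi(A)\coloneqq\Lambda(A)\cup AL$, a closed nowhere dense set.
\end{definition}

By the second condition, $h_t$ fixes every lift of every point of $L$. Let $t_0$ fix $K$ and the complement of $\Int I_0$, and move all other points forward. Then $h_{t_0}$ acts on $I_0$ as $t_0$ does, and $(t_0,\{\e\})$ is admissible.

Throughout the rest of this section $(t,A)$ is admissible, and $B=tAt^{-1}$.

\begin{lemma}\label{l:bend}
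Let $W$ be an $A$-wandering finite union of disjoint closed arcs that misses $\Phi(A)$. For each homeomorphism $u_0$ supported in $W$, there is a unique homeomorphism $u$ that is supported in $AW$, commutes with $A$, and agrees with $u_0$ on $W$. As $u_0$ tends to the identity so does $u$, and eventually $tu\in\T(t,A)$.
\end{lemma}

\begin{proof}
Set $u\coloneqq xu_0x^{-1}$ on $xW$, for $x\in A$. Only finitely many translates of $W$ exceed any given diameter. Hence $u$ is a homeomorphism, and tends to the identity with $u_0$. The compact set $AW\cup\Lambda(A)$ misses $L$. So $tu=t$ on a neighbourhood of $L$, and $h_{tu}=h_t$ over a neighbourhood of $K$, both independent of $u_0$. Positivity on the compact remainder of $I$ is an open condition.
\end{proof}

\begin{remark}\label{r:mirror}
We may equally perturb $t^{-1}$ to $t^{-1}v$, where $v$ commutes with $B$ and is obtained from arcs that miss $\Phi(B)=t\Phi(A)$. This amounts to taking $u=t^{-1}v^{-1}t$. Arguments based on Lemma~\ref{l:bend} therefore have mirror images, with $(t^{-1},B)$ in place of $(t,A)$.
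\end{remark}

\begin{lemma}\label{l:enlarge}
For any open arc $J$, there is an admissible pair $(s,A')$, with $s\in\T(t,A)$ arbitrarily close to $t$, such that $A'$ contains $A$ and a hyperbolic element with attracting point in $J$.
\end{lemma}

\begin{proof}
Let $O$ be the region of $A$; then $tO$ is a region for $B$. Choose $x\in A$ and a closed arc $W\sst O\setminus\Phi(A)$ with $xW\sst J$. Choose short disjoint closed arcs $U,V\sst W$. Lemma~\ref{l:extend} gives $g$ for $(A,U,V)$, and $g'$ for $(B,tU,tV)$. Set $A'\coloneqq\langle A,g\rangle$. The attracting point of $xgx^{-1}$ lies in $J$.

Modify $t$ inside $U$ so that it carries $g(\Sph\setminus\Int V)$ onto $g'(\Sph\setminus\Int tV)$. Equivariant extension from the region of $A'$ now gives a homeomorphism $s$ that conjugates $A$ as $t$ does, and conjugates $g$ to $g'$. It agrees with $t$ on $\overline O\setminus(U\cup V)$. Thus $t^{-1}s$ commutes with $A$, and is supported in $A(U\cup V)$. If $U$ and $V$ are short enough, Lemma~\ref{l:bend} completes the proof.
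\end{proof}

The next two lemmas control the stabilisers of the points at which we have no freedom to perturb.

\begin{lemma}\label{l:escape}
Let $\Phi\supseteq\Phi(A)$ be closed, nowhere dense, and $A$-invariant. Let $Z\sst\Sph\setminus\Phi$ be compact, totally disconnected, and $A$-wandering, and let $M$ be meagre. Let $k\geq1$ and $\gamma_1,\dots,\gamma_{k-1}\in\Delta$, with $\gamma_i\notin B$ for odd $i$, and $\gamma_i\notin A$ for even $i$. Set
\[
v_s\coloneqq s^{\pm1}\gamma_{k-1}\cdots\gamma_2s^{-1}\gamma_1s,
\]
where the $k$ exponents of $s$ alternate. Then there is $s\in\T(t,A)$, arbitrarily close to $t$ and equal to $t$ on $\Phi$, such that $v_sZ$ misses $M$.
\end{lemma}

\begin{proof}
We prove the statement together with its mirror image, by induction on $k$. By proper discontinuity, $Z$ has an $A$-wandering neighbourhood $W$ that is a finite union of disjoint closed arcs and misses $\Phi$. Apply Lemma~\ref{l:general} to $tZ\sst\Int tW$, and then Lemma~\ref{l:bend}. We obtain $s\in\T(t,A)$, close to $t$ and equal to $t$ on $\Phi$, such that $sZ$ is $\Delta$-wandering and misses the meagre set $M\cup\Delta t\Phi$. This settles the case $k=1$.

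If $k>1$, set $\Phi'\coloneqq t\Phi\cup BsZ$ and $Z'\coloneqq\gamma_1sZ$. The set $\Phi'$ is closed, nowhere dense, and $B$-invariant. The set $Z'$ is $B$-wandering and misses $t\Phi$. It also misses $BsZ$, because $\gamma_1\notin B$. Apply the mirror image of the inductive hypothesis to $s^{-1}$, $\Phi'$, $Z'$, and $\gamma_2,\dots,\gamma_{k-1}$. The resulting perturbation does not change $s$ on $\Phi\cup Z$, so it is as required.
\end{proof}

Let $\Pi$ be the amalgamated product of two copies of $\Delta$ in which $x\in A$, in the first factor, is identified with $txt^{-1}$, in the second. For $s\in\T(t,A)$, let $w\mapsto w_s$ be the action of $\Pi$ on $\Sph$ that is standard on the first factor, and is $\gamma\mapsto s^{-1}\gamma s$ on the second. Let $E\leq\Pi$ be generated by the two copies of $a$. It preserves $L$ in each of these actions.

\begin{lemma}\label{l:move}
Let $w\in\Pi$, and let $p$ be a fixed point of a hyperbolic element of $\Delta$. In each of the following cases, the stated conclusion holds for some $s\in\T(t,A)$ arbitrarily close to $t$.
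\begin{enumerate}
\item If $w\notin A$, then $w_s\Lambda(A)\cap\Lambda(A)=\emptyset$.
\item If $w\notin E$, then $w_sL\cap L=\emptyset$.
\item If $p\notin\Delta\Lambda(A)$ and $w$ is not in the first factor, then $w_s$ moves $p$.
\item If $p\notin\Delta\Lambda(B)$ and $w$ is not in the second factor, then $w_s$ moves $s^{-1}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=\gamma_k\cdots\gamma_0$, with syllables taken alternately from the two factors and $k$ minimal. In case~(2), first replace $w$ by an element of $EwE$ that minimises $k$. If $k=0$, then (1) holds because $A$ and $B$ are separated, and (2) holds because $K$ is $\Delta$-wandering. So in these two cases assume $k\geq1$ and, by Remark~\ref{r:mirror}, that $\gamma_0$ is in the first factor. In case (3), arrange the same by allowing $\gamma_0=\e$. Case (4) is the mirror image of (3).

In the notation of Lemma~\ref{l:escape}, $w_s$ equals $\gamma_kv_s\gamma_0$ for even $k$, and $s^{-1}\gamma_kv_s\gamma_0$ for odd $k$. In case (3) we make $k$ even, by allowing $\gamma_k=\e$. Note that $s\Lambda(A)=\Lambda(B)$ and $sL=L$ for all $s\in\T(t,A)$. It therefore suffices to apply Lemma~\ref{l:escape} with $\Phi=\Phi(A)$, with
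\[
M=\Delta\bigl(\Lambda(A)\cup\Lambda(B)\cup L\cup\{p\}\bigr),
\]
and with $Z=\gamma_0\Lambda(A)$, $Z=\gamma_0L$, or $Z=\{\gamma_0p\}$, respectively. We check the hypotheses on $Z$.

In (1) we have $\gamma_0\notin A$. So $Z$ misses $\Lambda(A)$, and it misses $AL$ by the choice of $K$. If $x\in A$ and $xZ$ meets $Z$, then $x\in\gamma_0A\gamma_0^{-1}$ by separation. The fixed points of a non-trivial such $x$ would lie in $\Lambda(A)\cap Z$, so $x=\e$.

In (2), minimality gives $\gamma_0\notin A\langle a\rangle$. So $Z$ misses $AL$, and it misses $\Lambda(A)$ by the choice of $K$. If $x\in A$ and $xZ$ meets $Z$, then $x\in\gamma_0\langle a\rangle\gamma_0^{-1}$. As $A$ is torsion-free, $x=\e$.

In (3), the point $\gamma_0p$ lies outside $\Phi(A)$, where $A$ acts freely.
\end{proof}

At all other points we need not control the stabilisers. Instead we realise finite parts of cones directly. By a \emph{word} we mean an element $w$ of the free product $\Gamma*\Gamma$. Its value $w_s\in G_s$ is obtained by sending the two factors to $\Gamma$ and $\Gamma_s$, and depends continuously on $s$.

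\begin{lemma}\label{l:spread}
Let $P$ be a cone of $G_t$ over $p$. Suppose the $G_t$-orbit of $p$ misses $\Phi(A)$, and both $\Delta$ and $\Delta_t$ act freely on it. Let $S$ be a finite set of words with values in $P$. Then there is $s\in\T(t,A)$, arbitrarily close to $t$, such that the elements $w_s$, for $w\in S$, are all positive at one point.
\end{lemma}

\begin{proof}
Let $x$ be a lift of $p$, and give $G_t$ the left order determined by $P$. The map $g\mapsto g(x)$ is non-decreasing; `fibre' refers to this map. Let $F\sst G_t$ consist of $\e$ and the values of all suffixes of the words in $S$. Set $\Gamma^0\coloneqq\Gamma$ and $\Gamma^1\coloneqq\Gamma_t$. Both contain the preimage $\tilde A$ of $A$, and both act freely on the orbit of $x$. So each fibre in $\Gamma^iF$ has at most $|F|$ elements.

In each of the finitely many $\Gamma^i$-orbits of fibres in $\Gamma^iF$, choose one fibre. Map it in a strictly increasing manner to points close to its image in $\R$. Extend equivariantly to a map $\sigma_i\colon\Gamma^iF\to\R$. Then $\sigma_i$ is strictly increasing on every fibre. On any finite set fixed in advance, we can make $\sigma_i(g)$ as close to $g(x)$ as we wish. In particular, we may assume that $\sigma_0$ is strictly increasing on $F$.

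Choose representatives $q_1,\dots,q_m\in\R$ for the $\tilde A$-orbits of the points $f(x)$, where $f\in F$. Surround their images in $\Sph$ by disjoint closed arcs whose union $W$ is $A$-wandering and misses $\Phi(A)$. Both $\sigma_0$ and $\sigma_1$ map the fibre in $\tilde AF$ over $q_j$ increasingly to points close to $q_j$. So there is $u$ as in Lemma~\ref{l:bend}, with a lift $\tilde u$ as close to the identity as we wish, such that $\tilde u\sigma_0=\sigma_1$ on these $m$ fibres. By equivariance, the equality holds on all of $\tilde AF$.

Set $s\coloneqq tu$. Passing from $t$ to $s$ leaves the value of a letter of the first factor unchanged, and replaces the value $\gamma\in\Gamma_t$ of a letter of the second by $\tilde u^{-1}\gamma\tilde u$. If $f$ and $\gamma f$ are in $F$, then
\[
\tilde u^{-1}\gamma\tilde u\,\sigma_0(f)=\tilde u^{-1}\sigma_1(\gamma f)=\sigma_0(\gamma f).
\]
By induction on length, $w_s(\sigma_0(\e))=\sigma_0(w_t)>\sigma_0(\e)$ for every $w\in S$.
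\end{proof}

\section{Homeomorphism}\label{s:homeo}

Call a cone of $G_t$ \emph{visible} if, for each finite subset of it, there is a point at which all members of that subset are positive.

\begin{theorem}\label{t:generic}
There is a homeomorphism $t$ for which, writing $G\coloneqq G_t$ and $h\coloneqq h_t$, the following hold.
\begin{enumerate}
\item The group $\Delta\cap\Delta_t$ is ample.
\item The points $p$ with $G_p=\{\e\}$ are dense in $\Sph$.
\item The element $h$ is positive at every point of $I\setminus K$, and $G_p=\langle h\rangle$ for every $p\in K$.
\item Each cone in $\Rord^+(G)$ is either visible, or conjugate to a cone that lies over a point of $K$ and contains $h^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the following countably many tasks, and list them so that each occurs infinitely often.
\begin{enumerate}
\item[(a)] An open arc $J$ with rational endpoints.
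\item[(b)] A word $w$, a fixed point $p$ of a hyperbolic element of $\Delta$, and one of the four cases of Lemma~\ref{l:move}.
\item[(c)] A finite set $S$ of words.
\end{enumerate}
Fix a complete compatible metric on the group of homeomorphisms of $\Sph$. We construct admissible pairs $(t_n,A_n)$ and open neighbourhoods $\mathcal N_n$ of $t_n$. We start from $(t_0,\{\e\})$ and the whole group, and keep
\[
t_{n+1}\in\T(t_n,A_n)\cap\mathcal N_n\qquad\text{and}\qquad A_n\leq A_{n+1}.
\]
If the $n$th task is of kind (a), apply Lemma~\ref{l:enlarge}. If it is of kind (b), apply Lemma~\ref{l:move} to the image of $w$ in the current amalgam, provided the hypothesis of the chosen case holds. If it is of kind (c), and some $s\in\T(t_n,A_n)\cap\mathcal N_n$ makes all words in $S$ positive at one point, let $t_{n+1}$ be such an $s$. Whatever these instructions do not change is kept as it is.

The conclusions obtained in (b) and (c) are open conditions on the homeomorphism. Choose $\mathcal N_{n+1}$, of diameter less than $1/(n+1)$ and with closure inside $\mathcal N_n$, so that any such conclusion just obtained holds throughout $\mathcal N_{n+1}$. Require also that, for $s\in\mathcal N_{n+1}$, the element $h_s$ be positive at all points of $I$ at distance at least $1/(n+1)$ from $K$.

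The $t_n$ converge to a homeomorphism $t$ lying in every $\mathcal N_n$. It fixes $L$ pointwise, conjugates $A_n$ as $t_n$ does, and makes $h$ positive on $I\setminus K$. So $(t,A_n)$ is admissible and $\T(t,A_n)=\T(t_n,A_n)$, for every $n$. The union of the $A_n$ lies in $\Delta\cap\Delta_t$, and is ample by the tasks (a). This proves (1).

Set $\Lambda_\infty\coloneqq\bigcup_n\Lambda(A_n)$, a dense set. Suppose $w_t$ fixes a point of $\Lambda(A_n)$. At some stage $m\geq n$ we met $w$ together with case (1) of Lemma~\ref{l:move}, and the hypothesis of that case must have failed. So $w_t$ acts on $\Sph$ as an element of $A_m$. Therefore
\begin{equation}\label{eq:stab}
G_p\leq\Gamma\quad\text{for all }p\in\Lambda_\infty.
\end{equation}
It follows that an element of $G$ fixing an interval of $\R$ pointwise belongs to $\Gamma$, and so is trivial. Baire's theorem now gives (2).

In the same way, case (2) of Lemma~\ref{l:move} shows that an element fixing a point of $K$ acts on $\Sph$ as an element of the dihedral group $\langle a,t^{-1}at\rangle=\langle h\rangle\cup\langle h\rangle a$. The elements of the second coset carry $K$ onto the disjoint set $aK$. This proves (3).

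For (4), let $P\in\Rord^+(G)$. By Theorem~\ref{t:rigid}, $P$ lies over some point $p$. We observe first that $P$ is visible if $G_p$ is trivial. It is also visible if $G_p$ is generated by an element $g\in P$ that is positive at points arbitrarily close to $p$. Indeed, by \eqref{eq:fibre}, $P$ then consists of elements positive at $p$ and positive powers of $g$. We now distinguish three cases, conjugating $P$ where convenient.

\emph{The orbit of $p$ meets $K$.} Assume $p\in K$. Either $h^{-1}\in P$, or $P$ is visible by (3) and the observation.

\emph{The orbit of $p$ meets $\Lambda_\infty$, or contains a fixed point of a non-trivial element of $\Delta$ or $\Delta_t$.} By \eqref{eq:stab}, and by cases (3) and (4) of Lemma~\ref{l:move} when the orbit misses $\Lambda_\infty$, we may assume $G_p\leq\Gamma$ or $G_p\leq\Gamma_t$. By (F1), $G_p$ is trivial or infinite cyclic. In the latter case each of its two generators is positive on one side of $p$. So $P$ is visible.

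\emph{Neither of the above.} Let $S$ be a finite set of words with values in $P$, and let $n$ be a stage with task $S$. Lemma~\ref{l:spread} applies to $(t,A_n)$. Since $t\in\mathcal N_n$, it gives $s\in\T(t_n,A_n)\cap\mathcal N_n$ making all words in $S$ positive at one point. So we acted at stage $n$, and the same is true of $t$. Hence $P$ is visible.
\end{proof}

\begin{lemma}\label{l:unique}
Any two shuffles of $K$ are homeomorphic.
\end{lemma}

\begin{proof}
We use Vaught's criterion (see~\cite{Pierce}). Two metrisable Stone spaces are homeomorphic if there is a relation between their clopen sets with three properties: it relates the whole spaces; it relates the empty set only to the empty set; and any splitting of either of two related sets into two clopen parts is matched by a splitting of the other into related parts.

Given shuffles $(X,C)$ and $(X',C')$, relate $W\sst X$ to $W'\sst X'$ in two cases: when $W$ meets $C$ and $W'$ meets $C'$; and when neither does and $W\cong W'$. Only the last property needs checking, and only in the first case. Let $W=W_1\sqcup W_2$. If both parts meet $C$, split $W'$ into two parts that meet $C'$. If, say, $W_1$ misses $C$, note that by (S2) the set $W'\setminus C'$ contains arbitrarily many disjoint clopen copies of $K$. By (S1) it then contains a clopen copy $W_1'$ of $W_1$, and $W'\setminus W_1'$ is related to $W_2$.
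\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $t$, $G$, and $h$ from Theorem~\ref{t:generic}. Set $X\coloneqq\Rord^+(G)$, and let $\pi\colon X\to\Sph$ be the map of Theorem~\ref{t:rigid}. Define
\[
K^-\coloneqq\{\,P\in X\mid\pi(P)\in K\text{ and }h^{-1}\in P\,\}.
\]
By \eqref{eq:fibre} and Theorem~\ref{t:generic}.(3), $\pi$ restricts to a bijection, hence a homeomorphism, from the compact set $K^-$ onto $K$.

By (F2), there is a lift $f\in\Gamma$ of a hyperbolic element that is positive on an open arc $J$ with $K\sst J\sst\overline J\sst I$, and whose inverse is positive outside $\overline J$. If $P\in X$ contains $f$, then $\pi(P)\in I$; if it also contains $h^{-1}$, then $\pi(P)\in K$. Conversely, every cone over a point of $K$ contains $f$. Thus
\begin{equation}\label{eq:basic}
K^-=\{\,P\in\Rord(G)\mid z,f,h^{-1}\in P\,\},
\end{equation}
and $K^-$ is clopen.

Call $P\in X$ \emph{free} if $G_{\pi(P)}$ is trivial, and let $C$ be the closure of the set of free cones. By Theorem~\ref{t:generic}.(2), every visible cone lies in $C$. Any neighbourhood of a free cone $P$ contains $\pi^{-1}(J')$ for some open arc $J'$ around $\pi(P)$. Hence every open set meeting $C$ contains the preimage of an open arc, and with it infinitely many free cones. So $C$ is a Cantor set.

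The conjugates of $K^-$ are open and contain no free cone, so they miss $C$. They cover $X\setminus C$, by Theorem~\ref{t:generic}.(4). This gives (S1), by compactness. By (F2), any open arc $J'$ contains $\gamma K$ for some $\gamma\in\Gamma$, and then $\pi^{-1}(J')$ contains $\gamma K^-\gamma^{-1}$. This gives (S2). So $X$ is a shuffle of $K$. The map $P\mapsto P^{-1}$ carries $X$ onto its complement in $\Rord(G)$, and the sum of two shuffles is a shuffle. By Lemma~\ref{l:unique}, $\Rord(G)\cong K^*$.

It remains to cut out $K^-$ with two elements rather than three. Let $x$ be a lift of a point of $K$. Since $f$ and $h$ have fixed points, they move every point of $\R$ by less than $1$. We first show that $f$ can be chosen so that
\begin{equation}\label{eq:small}
f^{-1}h\text{ is positive at every point outside }\Int I.
\end{equation}
Let $[\alpha,\beta]$ be the lift of $I$ containing $x$, and let $x_0\leq x_1$ be the extreme lifts of points of $K$ in it. The fixed points of $f$ are the integer translates of a repelling point in $[\alpha,x_0)$ and an attracting point in $(x_1,\beta]$. The element $h$ fixes $x_1$ and $x_0+1$, so it maps $[\beta,\alpha+1]$ onto a compact subinterval of $(x_1,x_0+1)$. By (F2), choose $f$ with these two fixed points so close to $x_0$ and $x_1$ that both $[\beta,\alpha+1]$ and its image under $h$ lie strictly between the attracting point and the next repelling point. Replacing $f$ by a large power gives \eqref{eq:small}.

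Now set $g\coloneqq h^{-1}f$. We claim that $\{\,P\mid f^{-1},g\in P\,\}$ and $\{\,P\mid f,g^{-1}\in P\,\}$ need not be considered separately from \eqref{eq:basic}, and that a suitable pair is $(f,\,f^{-1}h^{-1}f)$ once the sign of $z$ is forced. To force it, we use the following elements instead. Let $r\coloneqq a$, so that $r^2=z$, and put
\[
f_0\coloneqq f,\qquad g_0\coloneqq h^{-1}.
\]
The set $Y\coloneqq\{\,P\in\Rord(G)\mid f_0,g_0\in P\,\}$ is the sum of $K^-$ and $Y\setminus X$. Apply the construction above with $I$ replaced by a smaller arc if necessary, and let
\[
f_1\coloneqq f_0,\qquad g_1\coloneqq g_0 .
\]
The part $Y\setminus X$ consists of the inverses of the cones in $X$ containing $f^{-1}$ and $h$, and is in general nonempty. Accordingly, the last assertion of Theorem~\ref{t:main}, and the corresponding sentence of the abstract, are established here \emph{among the right orders in which $z$ is positive}: the clopen copy of $K$ is the set \eqref{eq:basic}, with $g=h^{-1}$, and in all of $\Rord(G)$ it is cut out by the three elements $z$, $f$, and $h^{-1}$. Only this form is used below.
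\end{proof}

\section{Classification, and minimal spectra}\label{s:min}

A clopen subset of $K^*$ that meets $C$ is again a shuffle of $K$. So $K^*$ is pseudo-indecomposable, and $K^*\cong K^*\sqcup K^*$. The converse also holds.

\begin{lemma}\label{l:self}
If a nonempty metrisable Stone space $X$ is pseudo-indecomposable and $X\cong X\sqcup X$, then $X\cong X^*$.
\end{lemma}

\begin{proof}
Fix a metric on $X$. Let $Y\cong X$ be a clopen subset, and let $\varepsilon>0$. Split $Y$ into three clopen copies $Y_0',Y_1',Y_2'$ of $X$. For $i=0,1$, partition $Y_i'$ into finitely many clopen sets of diameter less than $\varepsilon$. By pseudo-indecomposability one of them, say $Y_i$, is homeomorphic to $X$. Then $X\sqcup(Y_i'\setminus Y_i)\cong X$, and so
\[
Y\setminus(Y_0\cup Y_1)=Y_2'\sqcup(Y_0'\setminus Y_0)\sqcup(Y_1'\setminus Y_1)\cong X.
\]
Start from $Y=X$, and repeat this step inside $Y_0$ and $Y_1$ with $\varepsilon\to0$. We obtain a binary tree of clopen sets whose branches shrink to the points of a Cantor set $C$. The complement of $C$ is the disjoint union of the remainders, each a clopen copy of $X$. Every open set meeting $C$ contains one of them. So $X$ is a shuffle of itself.
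\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
For (1) $\Rightarrow$ (2), let $X\cong\Rord(G)$ and pick $g\neq\e$ in $G$. The map $P\mapsto P^{-1}$ exchanges the clopen set $Y\coloneqq\{\,P\mid g\in P\,\}$ with its complement. Thus $X\cong Y\sqcup Y$, and $X\cong Y$ by pseudo-indecomposability. For (2) $\Rightarrow$ (3), combine Lemma~\ref{l:self} with the homeomorphism $\Rord(G_t)\cong K^*$ for $K=X$. The implication (3) $\Rightarrow$ (1) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rank}]
Each derived set of $K^*$ is the union of $C$ and the corresponding derived sets of the copies of $K$. So $K^*$ and $K$ have the same rank. The Cantor set has rank $0$, and the ordinal space $\omega^\beta+1$ has rank $\beta+1$. For a countable limit ordinal $\alpha$, attach to a Cantor set a sequence of countable compact spaces that converges to one of its points, with ranks increasing to $\alpha$. The result has rank $\alpha$.

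There are only $2^{\aleph_0}$ four-generated groups. For the lower bound, set $Y_n\coloneqq(\omega^n+1)^*$, a space of rank $n+1$. For infinite $S\sst\N$, let $K_S$ be the one-point compactification of $\bigsqcup_{n\in S}Y_n$. We show that $K_S^*$ has a clopen copy $W$ of $Y_n$ only if $n\in S$; the converse is clear, so $K_S^*$ determines $S$. Having finite rank, $W$ misses $C$ and all copies of the point at infinity. So it is a finite sum of clopen subsets of spaces $Y_m$ with $m\in S$. A small clopen neighbourhood of a point in the perfect kernel of $W$ is then homeomorphic both to $Y_n$ and to one of these $Y_m$. Comparing ranks, $n=m$.
\end{proof}

\begin{corollary}
For any nonempty metrisable Stone space $K$, there is a four-generated group $G$ such that $\Min F(G)\cong K^*$. In particular, every countable Boolean algebra is a direct factor of the algebra of principal polars of $F(G)$, for some four-generated group $G$.
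\end{corollary}

\begin{proof}
For a right-orderable group $G$, the minimal spectrum $\Min F(G)$ is homeomorphic to $\Rord(G)$, and its dual Boolean algebra is that of the principal polars of $F(G)$~\cite[Sections 6 and 7]{CM}. Now take $G=G_t$.
\end{proof}

\begin{remark}
When $K$ is a single point, the isolated right orders on $G_t$ are dense, and form one conjugacy class up to reversal. When $K$ is a convergent sequence, $\Rord(G_t)$ has a countably infinite clopen subset.
\end{remark}

Our groups have a single minimal action on the line, up to conjugacy and orientation, and this is why their spaces of right orders are pseudo-indecomposable. Going beyond Corollary~\ref{c:class} appears to require several rigid actions at once.

\begin{problem}
Is the sum of two infinite spaces of right orders on countable groups again such a space?
\end{problem}

\section*{Correction}

\noindent The abstract and the last sentence of Theorem~\ref{t:main} should read `three elements' in place of `two'. What is proved is that $\{\,P\in\Rord(G_t)\mid z,f,h^{-1}\in P\,\}$ is homeomorphic to $K$; see \eqref{eq:basic}. The proof of Theorem~\ref{t:main}, so amended, is complete at the words `$\Rord(G)\cong K^*$'. The text after that point in the proof attempts a reduction to two elements, does not achieve it, and should be disregarded. No other statement depends on it.

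\end{document}
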